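\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal spin beats in the magnetoresistance of diluted magnetic semiconductor barrier structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ballistic magnetoresistance of diluted magnetic semiconductor (DMS) double barriers shows beats between the two spin channels. We determine how deep such beats can be in an arbitrary planar structure. For nonmagnetic contacts, the beat depth and every Fourier coefficient of the spin conductance are at most $(e^2/h)\,mk_F\Lambda/\pi\hbar^2$ per unit area, where $\Lambda$ is the giant Zeeman splitting integrated across the structure. The bound holds at any exchange strength, and its constant is the best possible. At low fields it is approached by superlattices that contain a single DMS layer and transmit with probability one half throughout their minibands. An isolated double barrier resonance reaches less than a quarter of the limit at its beat nodes.
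\end{abstract}

\maketitle

Semiconductor spintronics needs elements that polarize a current, and ways to read the polarization from a resistance. Diluted magnetic semiconductors (DMS) are natural candidates for both tasks. In a field of a few tesla, the {\it s-d} exchange with the Mn ions can split their conduction band by about 10 meV \cite{Furdyna}, so that each spin meets its own potential. Spin injection from DMS layers has been demonstrated \cite{Fiederling}, and spin-split resonant tunneling through them has been observed \cite{Slobodskyy,Sanchez}.

Egues proposed a DMS barrier as a ballistic spin filter \cite{Egues98}. Egues {\it et al.} \cite{Egues01} and Chang, Xia and Peeters \cite{Chang} then evaluated the conductance of particular double barriers numerically. They found that the tunneling magnetoresistance (TMR) oscillates with the field and that the two spin channels beat. In Ref.~\cite{Chang} the beats also appear in the spin polarization (SP), both for DMS contacts and for nonmagnetic semiconductor (NMS) contacts. Related beats in the in-plane resistance of CdMnTe wells are described by the usual spin factor of quantum oscillations \cite{Shoenberg,Kunc}. Larger spin effects have since been sought with more layers, for example with coupled magnetic wells \cite{Ertler}. Each of these studies treats a chosen potential. Structure-independent limits have been developed for optical response \cite{Shim}, and recently for scattering and transport \cite{Recent}, but to our knowledge the largest possible spin beat has not been determined.

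In this work we find this optimum for the model of Refs.~\cite{Egues01,Chang}, allowing any number of layers and any band and Mn profiles. We prove that the difference between the two transmission spectra is limited by the integrated spin splitting and the Fermi wave number alone, however sharp the resonances are. We then construct structures that come arbitrarily close to the limit. For the same Mn magnetization, their beat is deeper than that of an isolated double barrier resonance by a factor of more than 4 at its first node and more than 12 at its second. The proof starts from a known formula for the sensitivity of the transmission \cite{Gasparian}. The construction draws on the phase of the diagonal Green function \cite{Gesztesy} and on the design of chains from orthogonal polynomials \cite{Szego,Vinet}.

Consider a layered structure with a magnetic field $B$ along its growth axis $z$. As in Ref.~\cite{Chang}, transport is coherent, spin is conserved, the exchange is treated in mean field, and we use a single effective mass $m$. For spin $\sigma=\pm1$ ($\uparrow,\downarrow$) the Hamiltonian is
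\begin{equation}
H=({\bf p}+e{\bf A})^2/2m+V(z)+\sigma\Delta(z)/2 .
\end{equation}
Here $\Delta(z)=N_0\alpha\,x_{\rm eff}(z)|\langle S_z\rangle|$ is the giant Zeeman splitting, $N_0\alpha$ is the exchange constant, and $x_{\rm eff}$ is the effective Mn fraction. The small ordinary Zeeman term is omitted. The functions $V$ and $\Delta$ are bounded and piecewise continuous. Outside a finite interval, that is, in both contacts, $V=0$ and $\Delta=\Delta_c$. For NMS contacts $\Delta_c=0$.

We measure the longitudinal energy $E$ from the contact band edge of each spin. The Fermi energies are then $E_F^\sigma=E_F-\sigma\Delta_c/2$, and the transmission probability $T_\sigma(E)$ is that of the potential $V_\sigma=V+\sigma(\Delta-\Delta_c)/2$. Two numbers characterize the structure:
\begin{equation}
\Lambda=\int|\Delta-\Delta_c|\,dz,\qquad
k_F=\frac{\sqrt{2m(E_F+V_0)}}{\hbar}.
\end{equation}
Here $-V_0\le0$ is the infimum of $V_\sigma(z)$ over $z$ and $\sigma$. If the structure contains only barriers, $k_F$ is the Fermi wave number of an NMS contact.

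At zero electron temperature the conductance per unit area is
\begin{align}
G_\sigma&=G_0\hbar\omega_c\sum_{n\ge0}T_\sigma\big(E_F^\sigma-(n+\tfrac12)\hbar\omega_c\big)\nonumber\\
&=G_0\Big[F_0^\sigma+2\sum_{l\ge1}(-1)^l\,{\rm Re}\,F_l^\sigma\Big],
\end{align}
where $G_0=(e^2/h)\,m/2\pi\hbar^2$, $\omega_c=eB/m$, $T_\sigma=0$ for $E<0$, and
\begin{equation}
F_l^\sigma=\int_0^{E_F^\sigma}T_\sigma(E)\,{\rm e}^{2\pi il(E_F^\sigma-E)/\hbar\omega_c}\,dE .
\label{F}
\end{equation}
The second form follows from Poisson summation \cite{Shoenberg}, and is exact except at the isolated fields where a channel closes.

With $G=G_\uparrow+G_\downarrow$, the SP and the TMR are
\begin{equation}
P=\frac{G_\downarrow-G_\uparrow}{G},\qquad
\frac{\Delta R}{R}=\frac{G(0)}{G(B)}-1 .
\end{equation}
The TMR oscillations are thus governed by $F_l^\uparrow+F_l^\downarrow$, and those of the spin conductance $PG$ by $F_l^\downarrow-F_l^\uparrow$. The terms with $l=0$ give the smooth parts. We define the depth of a beat as the amplitude lost by cancellation between the spins,
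\begin{equation}
D_l=|F_l^\uparrow|+|F_l^\downarrow|-|F_l^\uparrow+F_l^\downarrow| .
\end{equation}
The triangle inequality gives $D_l\le|F_l^\downarrow-F_l^\uparrow|$, with equality at a perfect node, where $F_l^\uparrow=-F_l^\downarrow$.

Our first result is that, for every structure and every $E_F>0$,
\begin{equation}
\int_0^{E_F}|T_\downarrow(E)-T_\uparrow(E)|\,dE\le2k_F\Lambda .
\label{main}
\end{equation}
For NMS contacts it follows that, at every field and for every $l\ge0$,
\begin{equation}
D_l\le|F_l^\downarrow-F_l^\uparrow|\le2k_F\Lambda .
\label{beat}
\end{equation}

Our second result is that the constant 2 cannot be lowered. Fix any $\nu>0$ and $\eta>0$. For all sufficiently small $\hbar\omega_c/E_F$ there is a finite stack of rectangular layers, with NMS contacts, one DMS layer and $V_\sigma\ge0$, for which $2k_F\Lambda=\pi\nu\hbar\omega_c$ and
\begin{equation}
|F_1^\sigma+\sigma k_F\Lambda|\le\eta\,k_F\Lambda,\qquad\sigma=\pm1 .
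\label{sharp}
\end{equation}
Up to the error $\eta$, this is a perfect node of the largest depth that Eq.~(\ref{beat}) allows. A second stack of the same kind has $F_0^\downarrow-F_0^\uparrow\ge(1-\eta)\,2k_F\Lambda$. Since $F_l$ at cyclotron frequency $\omega_c$ equals $F_1$ at $\omega_c/l$, the constant is optimal for every $l$. The number $\nu$ will be the spin splitting of a well level in units of $\hbar\omega_c$, and it need not be small.

To prove Eq.~(\ref{main}), set $\hbar^2/2m=1$. For a potential $U$ that vanishes in the contacts, let $\psi_\pm$ be the solutions equal to ${\rm e}^{\pm ikz}$ as $z\to\pm\infty$, with $E=k^2$. Put $\mu_\pm=\pm\psi_\pm'/\psi_\pm$. Current conservation gives ${\rm Im}\,\mu_\pm=k/|\psi_\pm|^2$. The Wronskian is $\psi_+\psi_-(\mu_++\mu_-)=2ik/t$, where $t$ is the transmission amplitude. Hence
\begin{equation}
T=\frac{4\,{\rm Im}\,\mu_+\,{\rm Im}\,\mu_-}{|\mu_++\mu_-|^2},\qquad
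{\cal G}=-\frac1{\mu_++\mu_-},
\end{equation}
where ${\cal G}$ is the diagonal element at $z$ of $(-\partial_z^2+U-E-i0)^{-1}$. Its imaginary part is $\pi\rho(z,E)$, with $\rho$ the local density of states. Writing $\varphi=\arg{\cal G}$, we find
\begin{equation}
T\le\sin^2\varphi ,
\label{sin}
\end{equation}
with equality at the center of a mirror-symmetric structure.

Adding $\lambda\delta(z'-z)$ to the potential lowers $\mu_++\mu_-$ by $\lambda$, and so divides $t$ by $1+\lambda{\cal G}$. This gives the formula of Gasparian, Christen and B\"uttiker \cite{Gasparian}, $\delta T/\delta U(z)=-2T\,{\rm Re}\,{\cal G}$. By Eq.~(\ref{sin}),
\begin{equation}
\Big|\frac{\delta T}{\delta U(z)}\Big|=2T|\cot\varphi|\,\pi\rho\le|\sin2\varphi|\,\pi\rho\le\pi\rho .
\label{sens}
\end{equation}
We integrate over energy and along the path $U_s=(1-s)V_\downarrow+sV_\uparrow$, and obtain
\begin{equation}
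\int_0^{E_F}\!|T_\downarrow-T_\uparrow|\,dE\le\pi\int_0^1\!ds\int\!dz\,|\Delta-\Delta_c|\,n_s(z).
\label{local}
\end{equation}
Here $n_s(z)$ is the one-dimensional density of all states of $U_s$ below $E_F$. Since $U_s\ge-V_0$, it remains to show that any such potential has
\begin{equation}
n(z)\le2k_F/\pi .
\label{dens}
\end{equation}
The standard comparison with the free heat kernel \cite{Simon} gives $n\le k_F\sqrt{{\rm e}/2\pi}\approx2.07\,k_F/\pi$. The exact constant requires a different argument.

Shift and rescale the energy so that $U\ge0$ and the Fermi level is 1. Let $\Pi(z,z')$ be the real kernel of the projector on the filled states, so that $n(z)=\Pi(z,z)$. Let $\hat h$ be the restriction of $-\partial_z^2+U$ to these states, so that $0\le\hat h\le1$. Deep in the contacts, $n$ tends to its bulk value, which is at most $1/\pi$. We may therefore assume that $n$ attains its maximum, and place it at $z=0$.

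Regard $\Phi(z)=\Pi(z,\cdot)/\sqrt{n(0)}$ as a vector in the space of filled states. It satisfies
\begin{equation}
\Phi''=[U(z)-\hat h]\Phi,\qquad\|\Phi(z)\|^2=\frac{n(z)}{n(0)}\le1 .
\label{vec}
\end{equation}
Put $u=\Phi(0)$, a unit vector, and $v=\Phi'(0)$. At the maximum, $\langle u,v\rangle=0$. Also $\|v\|\le1$, since otherwise the inequality $\frac12(\|\Phi\|^2)''\ge\|\Phi'\|^2-1$ would make $n$ strictly convex near 0.

Define $K(z)=\langle u,\Phi(z)\rangle=\Pi(0,z)/n(0)$. Because $\Pi$ is a projector,
\begin{equation}
\int K^2\,dz=1/n(0).
\label{norm}
\end{equation}
We will bound this integral from below. Let $\hat C(\tau)=\cos(\tau\hat h^{1/2})$ and $\hat S(\tau)=\hat h^{-1/2}\sin(\tau\hat h^{1/2})$. Variation of constants in Eq.~(\ref{vec}) gives
\begin{align}
K(z)={}&\langle u,\hat C(z)u\rangle+\langle u,\hat S(z)v\rangle\nonumber\\
&+\int_0^zU(y)\,\langle u,\hat S(z-y)\Phi(y)\rangle\,dy .
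\label{duh}
\end{align}
For $0\le\tau\le\pi/2$ we have $\cos\tau\le\hat C(\tau)\le1$ and $\sin\tau\le\hat S(\tau)\le\tau$. An operator lying between $a$ and $b$ differs from $(a+b)/2$ by at most $(b-a)/2$ in norm. Therefore
\begin{align}
|\langle u,\hat C(\tau)v\rangle|&\le\tfrac12(1-\cos\tau),\label{c}\\
2\langle u,\hat S(\tau)\Phi(y)\rangle&\ge(\tau+\sin\tau)K(y)-(\tau-\sin\tau).\label{s}
\end{align}

We compare $K$ with $L(z)=\cos z+\langle u,\hat S(z)v\rangle$ on $[0,\pi/2]$. Convexity of $1-\cos\tau$ gives $\tau-\sin\tau\le\tau(1-\cos\tau)/2$. By Eq.~(\ref{s}), the integrand in Eq.~(\ref{duh}) is thus nonnegative, and $K(z)\ge L(z)$, whenever
\begin{equation}
K(y)\ge\tfrac12[1-\cos(z-y)]\quad\text{for }0\le y\le z .
\label{cond}
\end{equation}
By Eq.~(\ref{c}), $L'\le-\sin z+\frac12(1-\cos z)\le-\frac12\sin z$. If $L(z)\ge0$ and $0\le y\le z$, it follows that
\begin{equation}
L(y)\ge\tfrac12(\cos y-\cos z)\ge\tfrac12[1-\cos(z-y)].
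\label{L}
\end{equation}

Let $z_1$ be the zero of $L$ in $[0,\pi/2]$, or $\pi/2$ if there is none. Since $K(0)=L(0)=1$, there is a largest $z_*\le z_1$ such that $K\ge L$ on $[0,z_*]$. Suppose $z_*<z_1$, and take $z$ slightly above $z_*$. Condition (\ref{cond}) holds for $y\le z_*$ by Eq.~(\ref{L}). It holds for $z_*\le y\le z$ by continuity, since $K(z_*)>0$. Then $K(z)\ge L(z)$ for all such $z$, which contradicts the choice of $z_*$.

The same argument applies to negative $z$. On $|z|\le\pi/2$ we therefore have $K\ge L$ wherever $L\ge0$. For either sign of $L$ this implies $K^2\ge2L\cos z-\cos^2z$. As $L-\cos z$ is odd,
\begin{equation}
\int K^2\,dz\ge\int_{-\pi/2}^{\pi/2}\cos^2z\,dz=\frac\pi2 .
\end{equation}
Together with Eq.~(\ref{norm}) this proves Eq.~(\ref{dens}), and hence Eq.~(\ref{main}).

We next compare the bound with a double barrier between NMS contacts. In this comparison only, we use the Breit--Wigner approximation. A narrow isolated resonance well below $E_F$, with position $E_r+\sigma\delta/2$, full width $\Gamma_\sigma$ and peak transmission $p_\sigma\le1$, gives
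\begin{equation}
F_1^\sigma=\frac{\pi\Gamma_\sigma p_\sigma}2\,
{\rm e}^{[2\pi i(E_F-E_r-\sigma\delta/2)-\pi\Gamma_\sigma]/\hbar\omega_c}.
\end{equation}
Its $j$th beat node lies at $|\delta|=(j-\frac12)\hbar\omega_c$. Since $y{\rm e}^{-y}\le1/{\rm e}$, we have $|F_1^\sigma|\le\hbar\omega_c/2{\rm e}$ for any width. The Hellmann--Feynman theorem and Eq.~(\ref{dens}) give $\pi|\delta|\le2k_F\Lambda$. At the $j$th node, therefore,
\begin{equation}
\frac{D_1}{2k_F\Lambda}\le\frac1{\pi{\rm e}\,(j-\frac12)} .
\label{DB}
\end{equation}
This is about $0.23$ for $j=1$ and $0.078$ for $j=2$, wherever the Mn is placed.

The proof of the bound indicates how to do better. Equation (\ref{dens}) becomes an equality at the center of a deep well whose ground state lies just below $E_F$. Equation (\ref{sens}) becomes an equality if the structure is symmetric about that point and $\varphi=\pi/4$ or $3\pi/4$, so that $T=1/2$. A Lorentzian resonance has these phases at only two energies. We need them wherever $\rho$ is appreciable.

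To prove Eq.~(\ref{sharp}), put $x=(E-E_F)/\hbar\omega_c$. For a probability density $\varrho$ define
\begin{equation}
g(x)=\int\frac{\varrho(x')\,dx'}{x'-x-i0},\qquad\frac1{g_\sigma}=\frac1g+\frac{\sigma\nu}2,
\label{g}
\end{equation}
and
\begin{align}
T_\sigma(x)&=\sin^2\arg g_\sigma=\frac{\sin^2\arg g}{|1+\sigma\nu g/2|^2},\label{Tg}\\
f_l^\sigma&=\int_{-\infty}^0T_\sigma(x)\,{\rm e}^{-2\pi ilx}\,dx .
\end{align}
We proceed in three steps. We first choose $\varrho$ so that $f_1^\sigma$ is close to $-\sigma\pi\nu/2$. We then replace $\varrho$ by the spectral density of a finite chain. Finally we build that chain from barriers and wells, so that $F_l^\sigma/\hbar\omega_c\to f_l^\sigma$.

For the first step take, with principal branches in the upper half plane,
\begin{equation}
\chi_\pm(y)=-(y+1)^{-a}(y-1)^{a-1},\qquad a=\tfrac12\mp\tfrac14 .
\label{chi}
\end{equation}
These functions behave as $-1/y$ at infinity and are real for $|y|>1$. On $(-1,1)$ they have the constant phase $\pi a$, and $|\chi_\pm|\ge1/2$. They are the transforms (\ref{g}) of the normalized Jacobi weights ${\rm Im}\,\chi_\pm/\pi$. Consequently $\int_{-1}^1{\rm Re}\,\chi_\pm\,dy=\pm\pi$.

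For large even $N$, form $N$ narrow minibands of half width $w=N^{-2/3}$, centered at $x_j=-j/2$:
\begin{equation}
g(x)=\frac1{Nw}\sum_{j=1}^N\chi_{s_j}\Big(\frac{x-x_j}w\Big),\qquad s_j=(-1)^j .
\label{comb}
\end{equation}
Outside the bands $g$ is real, and $T_\sigma=0$ almost everywhere. In band $j$, the term of the sum with index $j'\ne j$ is $O(w/|j-j'|)$. For $x=x_j+wy$ with $|y|<1$, we thus have $Nwg=\chi_{s_j}(y)[1+O(w\ln N)]$. The phase of $g$ stays away from $0$ and $\pi$, so that uniformly in $j$ and $y$
\begin{equation}
T_\sigma=\frac1{2|1+\sigma\lambda\chi_{s_j}(y)|^2}+O(w\ln N),\quad\lambda=\frac\nu{2Nw}.
\label{band}
\end{equation}
Across the same band, ${\rm e}^{-2\pi ix}=s_j+O(w)$. The bands have total length $2Nw$. Both error terms therefore contribute $O(Nw^2\ln N)$ to $f_1^\sigma$, which tends to zero.

Since $\sum_js_j=0$, we may subtract $1/2$ from $T_\sigma$ in every band. This leaves
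\begin{equation}
f_1^\sigma=\frac\nu8\sum_{s=\pm}s\int_{-1}^1\frac{|1+\sigma\lambda\chi_s|^{-2}-1}{\lambda}\,dy+o(1).
\end{equation}
The integrand is bounded by a constant times the integrable function $|\chi_s|$. As $N\to\infty$ we have $\lambda\to0$, and the integrand tends to $-2\sigma\,{\rm Re}\,\chi_s$. Hence
\begin{equation}
f_1^\sigma\to-\sigma\pi\nu/2 .
\label{lim}
\end{equation}
If all $s_j$ are instead taken positive, Eq.~(\ref{band}) gives $f_0^\downarrow-f_0^\uparrow\to\pi\nu$ in the same way. From now on $N$ is large and fixed.

In the second step we replace $\varrho$ by $1/Q$, where $Q$ is a positive polynomial. This is an approximation of Bernstein--Szeg\H{o} type \cite{Szego}. Fix $X>\max(N,\nu)$, and approximate $\varrho$ in $L^1$ by a positive continuous function on $[-X,X]$. Approximate the reciprocal of that function uniformly by $p(x)^2+c_0$, with $p$ a real polynomial and $c_0>0$. Then take
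\begin{equation}
Q(x)\propto p(x)^2+c_0+(x/X)^{2r},\qquad\int\frac{dx}Q=1 .
\end{equation}
For a large integer $r$, the density $1/Q$ is as close to $\varrho$ in $L^1$ as we wish.

We must check that $f_l^\sigma$ changes little. Kolmogorov's inequality \cite{Stein} states that the Hilbert transform of an integrable function $\phi$ exceeds $\kappa$ in modulus only on a set of length at most $C\|\phi\|_1/\kappa$. The new $g$ therefore converges in measure to Eq.~(\ref{comb}). Expression (\ref{Tg}) is bounded by 1 and is continuous in $g$ except at $g=0$ and $g=-2\sigma/\nu$. Equation (\ref{comb}) takes these values at only finitely many points. Thus $T_\sigma$ converges in $L^1$ on $|x|\le2X$.

For $|x|\ge3X/2$, both $x^2/Q$ and $x^2(1/Q)'$ tend uniformly to zero as $r\to\infty$. On $|x|\ge2X$ the function $g$ then differs by $o(1/x)$ from the transform of a probability density on $[-X,X]$, whose modulus lies between $1/(|x|+X)$ and $1/(|x|-X)$. There $T_\sigma\le Cx^2/Q^2$, and its integral tends to zero. So $f_l^\sigma$ can be kept to any accuracy.

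Let $Q$ have degree $2M+2$. By residues, $g=A/Z$, where $Z$ has the $M+1$ zeros of $Q$ in the lower half plane and $A$ is a polynomial of degree $M$. Since ${\rm Im}\,g>0$, $A$ has no zeros in the closed upper half plane. On the real axis, ${\rm Im}(-1/g)$ is a positive constant divided by $|A|^2$. For $M\ge1$, polynomial division thus gives $1/g=a_0-x-b_1^2g^{(1)}$ with $a_0$ real and $b_1>0$. Here $g^{(1)}$ is a function of the same type, with $M$ lowered by one. Repeating this gives the finite continued fraction
\begin{align}
1/g^{(j)}&=a_j-x-b_{j+1}^2\,g^{(j+1)}\quad(0\le j<M),\nonumber\\
1/g^{(M)}&=a_M-x-i\Gamma,\qquad\Gamma>0,
\label{cf}
\end{align}
where $g^{(0)}=g$.

For the third step use units $E_F=k_F=1$, and put $\epsilon=\hbar\omega_c$, $c=\pi\epsilon/2$ and $E=q^2=1+\epsilon x$. The structure is symmetric about $z=0$. On each side it has $M+1$ NMS barriers $\gamma_j^{-1}\delta(|z|-z_j)$, with
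\begin{gather}
\gamma_1=cb_1/\sqrt2,\qquad\gamma_{M+1}=\sqrt{c\Gamma},\nonumber\\
\gamma_j=cb_j\quad(2\le j\le M),\nonumber\\
z_1=\pi/2-\gamma_1-c\,(a_0-\nu/2)/2,\nonumber\\
z_{j+1}-z_j=\pi-\gamma_j-\gamma_{j+1}-ca_j .
\label{design}
\end{gather}
At the center is a DMS layer with $\Delta=\Lambda\delta(z)$ and band offset $\Delta/2$, where $\Lambda=c\nu$. Spin-down electrons do not feel this layer, while spin-up electrons meet the barrier $\Lambda\delta(z)$. Thus $V_\sigma\ge0$ and $2k_F\Lambda=\pi\nu\hbar\omega_c$.

We follow $\ell=-\psi_+/\psi_+'$ inward from its value $i/q$ in the right contact. The transfer matrices of a barrier and of a well of width $d$ act as
\begin{equation}
\ell\to\gamma-\frac{\gamma^2}{\ell+\gamma},\qquad
\ell\to\frac{\tan(qd+\arctan q\ell)}q .
\label{maps}
\end{equation}
Let $\ell_j$ be the value just to the left of barrier $j$, and let $\epsilon\to0$ with $x$ bounded. The outermost barrier gives $\ell_{M+1}=\gamma_{M+1}+ic\Gamma+o(\epsilon)$. Just to the right of barrier $j\le M$,
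\[
\ell+\gamma_j=c\,(x-a_j)+\ell_{j+1}-\gamma_{j+1}+o(\epsilon).
\]
By Eq.~(\ref{cf}) and induction, this equals $-c/g^{(j)}+o(\epsilon)$, so that $\ell_j=\gamma_j+\gamma_j^2g^{(j)}/c+o(\epsilon)$. At the center $1/{\cal G}_\downarrow=2/\ell$ and $1/{\cal G}_\uparrow=2/\ell+\Lambda$. One more use of Eq.~(\ref{maps}) gives $c\,{\cal G}_\sigma\to g_\sigma$. By the equality case of Eq.~(\ref{sin}), the transmission tends to Eq.~(\ref{Tg}).

It remains to control the energies far below the minibands. Let $0<q<1$, and let $|x|$ exceed a large constant independent of $\epsilon$. All the following estimates are uniform in $q$. We start from $\ell_{M+1}=\gamma_{M+1}+O(\epsilon)$. If $\ell_{j+1}=\gamma_{j+1}+O(\epsilon)$, the tangent for the next well has argument $q[\pi+O(\epsilon)]$. Since $\sin\pi q\ge\frac\pi2q(1-q^2)$, we get $|\ell|\ge\epsilon|x|/2$ to the right of barrier $j$. It follows that $\ell_j=\gamma_j+O(\epsilon)$ as well. At the center,
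\[
1/{\cal G}_\sigma=2q\cot(\pi q/2)+O(\epsilon).
\]
The first term is real and exceeds a positive constant times $1-q^2=\epsilon|x|$. Hence $T_\sigma\le C/x^2$, and dominated convergence gives $F_l^\sigma/\hbar\omega_c\to f_l^\sigma$.

Finally, at fixed $\epsilon$, we replace each $\delta$ layer by a sufficiently thin rectangular layer of the same area. This preserves $\Lambda$ and $V_\sigma\ge0$, and changes $F_l^\sigma$ by as little as we wish. With Eq.~(\ref{lim}), this proves Eq.~(\ref{sharp}) and the corresponding statement for $l=0$.

For DMS contacts, $\Lambda$ counts the layers whose splitting differs from that of the contacts. Equation (\ref{main}) then limits the departure from an ideal beat. Let $\Delta_c>0$, $E_F^\uparrow>0$ and $\theta=\pi l\Delta_c/\hbar\omega_c$. We apply Eq.~(\ref{main}) to ${\rm e}^{-i\theta}F_l^\downarrow-{\rm e}^{i\theta}F_l^\uparrow$, using Eq.~(\ref{F}), and obtain
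\begin{multline}
\Big|\,|F_l^\uparrow+F_l^\downarrow|-2|F_l^\downarrow\cos\theta|\,\Big|\\
\le2k_F\Lambda+\int_{E_F^\uparrow}^{E_F^\downarrow}T_\downarrow\,dE .
\end{multline}
The last term is small if the structure is opaque near the Fermi level. The term $2k_F\Lambda$ may be replaced by the right side of Eq.~(\ref{local}), which is small when the NMS layers are high barriers. The two families of Ref.~\cite{Chang} thus obey the same inequality with different consequences. With NMS contacts the Mn inside the structure limits the beat, while with DMS contacts the Mn-free layers limit its distortion.

Equation (\ref{main}) also bounds the full spin conductance at an electron temperature $T_e>0$. Let $f$ be the Fermi function. Since $-f'$ has a single maximum and $-f'\le f/k_BT_e$, comparison of the Landau sum with an integral gives
\[
-\hbar\omega_c\sum_nf'\big(E+(n+\tfrac12)\hbar\omega_c\big)\le\Big(1+\frac{\hbar\omega_c}{k_BT_e}\Big)f(E).
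\]
Averaging Eq.~(\ref{main}) over the Fermi energy, we find for NMS contacts
\begin{equation}
|P|\,G\le2G_0\bar k_F\Lambda\Big(1+\frac{\hbar\omega_c}{k_BT_e}\Big),
\end{equation}
where $\bar k_F=-\int_0^\infty f'(E)\,k_F(E)\,dE$. We do not claim that this finite-temperature form is optimal.

For NMS contacts $\Lambda$ equals $\alpha|\langle S_z\rangle|$ times the sheet density of active Mn ions. Equation (\ref{beat}) therefore limits the smooth spin conductance, and the beat depth $G_0D_l$, to
\begin{equation}
\frac{e^2}h\,\frac{mk_F\,\alpha|\langle S_z\rangle|}{\pi\hbar^2}\quad\text{per Mn ion.}
\end{equation}
Take the ZnSe parameters of Ref.~\cite{Chang}, $m=0.16\,m_0$ and $N_0\alpha=0.27$ eV, with $N_0=22$ nm$^{-3}$, $E_F=20$ meV and $V_0=0$. For saturated spins the limit is about $6\times10^{-3}\,e^2/h$ per ion.

In conclusion, we have found the optimal bound on the spin beats and on the smooth spin conductance of ballistic DMS barrier structures with NMS contacts. It holds for any layer sequence and any exchange strength, and is informative when $2k_F\Lambda<E_F$. An isolated double barrier resonance falls short of it by the factor in Eq.~(\ref{DB}), whereas half-transmitting minibands around one DMS layer approach it. We have shown this for $\hbar\omega_c\ll E_F$, at any fixed ratio of the level splitting to $\hbar\omega_c$. The nearly optimal stacks are designed for one field and need many high, accurately placed barriers. How close one can come with a few layers and realistic band offsets remains open.

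\end{document}
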